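\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[An entropy proof of the sticky spread-out estimate]{An entropy proof of the sticky spread-out Furstenberg estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the optimal $\delta$-discretized Furstenberg estimate of Orponen and Shmerkin for sticky spread-out configurations, in all dimensions and codimensions. We bound the mutual information between a random point and a random plane through it by sampling a second point on the same plane. The tools are the chain rule for entropy, Pinsker's inequality and Taylor's formula. No sum-product estimate, inverse theorem or induction on the exponent is needed. The proof also gives an explicit constant, and a projection theorem for arbitrary Frostman sets.
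\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Orponen and Shmerkin \cite{OS} recently proved a sharp lower bound for the number of $k$-planes in a configuration in which each point of an almost Ahlfors regular (``sticky'') set carries a spread-out family of planes. Their theorem is the input from which Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ} derive the same bound for general point sets. The purpose of this paper is to give an elementary proof of the sticky theorem, stated below as Theorem \ref{thm:main}. No result from \cite{OS} or \cite{CSWZ} is used.

\subsection{Furstenberg estimates and restricted projections}

Suppose that an $s$-dimensional family of lines, $s>0$, passes through each point of a $t$-dimensional planar set. Ren and Wang \cite{RW}, building on \cite{OSabc}, showed that these lines together have dimension at least $\min\{s+t,(3s+t)/2,s+1\}$. The middle term is attained by lattice examples, in which the directions look like a single point over long ranges of scales. Spread-outness forbids this behaviour, and the results of \cite{OS,CSWZ} say that the middle term then disappears. One consequence is a Marstrand theorem for uniformly perfect measures on the circle of directions. Earlier work of Orponen \cite{O} and Wu \cite{Wu} had shown, in the sense of upper box dimension, that Ahlfors regular planar sets have very few exceptional projections.

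\subsection{Discretized formulations}

Fix $1\le k<d$, put $m:=d-k$, and write points of $\R^d$ as $(x,y)\in\R^k\times\R^m$. A \emph{plane} is a pair $(\theta,z)\in\R^{m\times k}\times\R^m$, identified with the graph $\{y=\theta x+z\}$. We call $\theta$ its \emph{slope}; it is the transpose of the matrix used in \cite{OS}. Matrices carry the Euclidean norm. A \emph{model hyperplane} is a set
\[
\Pi=\{\theta\in\R^{m\times k}: e\cdot\theta v=u\},\qquad e\in S^{m-1},\ v\in S^{k-1},\ u\in\R.
\]
Note that $\dist(\theta,\Pi)=|e\cdot\theta v-u|$. We write $\mathcal D_r(E)$ for the family of half-open grid cubes of side $r$ which meet $E$, and $|E|_r:=|\mathcal D_r(E)|$. The \emph{corner} of a cube means its lower-left corner.

The next two definitions are from \cite{OS}. Let $\delta\in2^{-\N}$ and $s\in(0,1]$.

\begin{definition}[Spread-out families]
Let $\mathcal J\subset\mathcal D_\delta(\R^{m\times k})$ be finite and let $\omega\in\bigcup\mathcal J$. A scale $r\in2^{-\N}\cap[\delta,1]$ is \emph{singular} for $(\mathcal J,\omega)$ if $B(\omega,r)\cap\bigcup\mathcal J$ lies in the open $sr$-neighbourhood of a model hyperplane. For an integer $\sigma\ge0$, we call $\mathcal J$ \emph{$\sigma$-fold singular} if each $\omega\in\bigcup\mathcal J$ has at least $\sigma$ singular scales. A nonempty family $\mathcal J$ is \emph{$(\delta,s,C)$-spread-out} if $|\mathcal J'|\le C2^{-s\sigma}|\mathcal J|$ for all $\sigma$ and all $\sigma$-fold singular $\mathcal J'\subset\mathcal J$.
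\end{definition}

\begin{definition}[Configurations and regularity]
A \emph{$(\delta,s,C,M)$-spread-out configuration} consists of a nonempty set $P\subset\delta\Z^d\cap[-1,1]^d$ and, for each $p\in P$, a $(\delta,s,C)$-spread-out family $\mathbf\Theta(p)\subset\mathcal D_\delta([-1,1]^{m\times k})$ with $M\le|\mathbf\Theta(p)|\le2M$. Its \emph{Furstenberg set} is the set of planes
\[
\mathcal F:=\{(\theta,\pi_\theta(p)): p\in P,\ \theta\text{ the corner of a cube in }\mathbf\Theta(p)\},
\]
where $\pi_\theta(x,y):=y-\theta x$. The set $P$ is \emph{$(\delta,t,C)$-regular} if, for all $\xi\in\R^d$ and $\delta\le r\le R$,
\begin{align}
|P\cap B(\xi,r)|&\le Cr^t|P|,\label{eq:frostman}\\
|P\cap B(\xi,R)|_r&\le C(R/r)^t.\label{eq:covering}
\end{align}
\end{definition}

The following is \cite[Theorem 1.9]{OS}.

\begin{theorem}\label{thm:main}
Let $s\in(0,1]$, $t\in(0,d]$ and $\eta>0$. There is $\e>0$ such that the following holds for all sufficiently small $\delta\in2^{-\N}$. If $(P,\mathbf\Theta)$ is a $(\delta,s,\delta^{-\e},M)$-spread-out configuration and $P$ is $(\delta,t,\delta^{-\e})$-regular, then
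\[
|\mathcal F|_\delta\ge\delta^{\eta-\min\{t,d-k\}}\cdot M.
\]
\end{theorem}

For $\eta\le1$ our proof gives $\e=2^{-O_d(1/(s\eta))}$, independently of $t$. It also yields the next projection theorem, which we do not need for Theorem \ref{thm:main}. Up to conventions, this is \cite[Theorem 4.1]{OS} for regular $P$, and the Frostman case of \cite[Theorem 1.7]{CSWZ} in general.

\begin{theorem}\label{thm:proj}
Let $s\in(0,1]$, $t\in(0,d]$ and $\eta>0$. There is $\e>0$ such that the following holds for all sufficiently small $\delta\in2^{-\N}$. Let $\varnothing\ne P\subset\delta\Z^d\cap[-1,1]^d$ satisfy \eqref{eq:frostman} with $C=\delta^{-\e}$, and let $\mathcal J\subset\mathcal D_\delta([-1,1]^{m\times k})$ be $(\delta,s,\delta^{-\e})$-spread-out. Then all but at most $\delta^\e|\mathcal J|$ of the corners $\theta$ of cubes in $\mathcal J$ satisfy
\[
|\pi_\theta(P')|_\delta\ge\delta^{\eta-\min\{t,m\}}\qquad\text{for all }P'\subset P\text{ with }|P'|\ge\delta^\e|P|.
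\]
\end{theorem}

\subsection{Proof strategy and wider connections}

Pick a random point $X\in P$ and a random plane $\ell$ of the configuration through it. Then $\log|\mathcal F|_\delta\ge I(X;\ell)+\log M$, so the task is to bound the mutual information $I(X;\ell)$ from below. There are three steps.
\begin{enumerate}[label=(\roman*)]
\item If $(0,y)$ and $(1,y')$ lie on a line of slope $\theta$, then $y'=y+\theta$. If each of $y$ and $y'$ is nearly independent of $\theta$, then the law of $y$ is nearly invariant under differences of slopes. For spread-out slopes, this forces $y$ to have nearly full entropy (Proposition \ref{prop:two}).
\item Such a pair of points is always available when $X$ is nearly independent of the slope. Sample a second point $X'$ on $\ell$, and zoom in to the scale $|X-X'|$. Above this scale the plane essentially determines $X$, which gives information at rate $t$. Below it, step (i) gives information at rate $m$ (Proposition \ref{prop:proj}).
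\item A short initial string of digits of the slope is nearly independent of most blocks of digits of $X$. We apply step (ii) to each block and add up. Only this step uses stickiness.
\end{enumerate}

In \cite{OS}, the projection theorem is proved by repeatedly improving an exponent. Each improvement finds a product structure in a near-extremal configuration and contradicts an asymmetric sum-product estimate. That estimate rests on the Balog--Szemer\'edi--Gowers theorem, the Pl\"unnecke--Ruzsa inequality and an inverse theorem of Shmerkin \cite{Sh}. Steps (i) and (ii) replace all of this. Step (iii) is not a new idea: it is the argument of Hong Wang used in \cite{OSabc,OS}, written in terms of entropy. In this form the chain rule does the work of the multiscale incidence estimate \cite[Proposition 5.1]{OS}.

Several other ingredients have precedents. Conditionally independent copies are the device behind Tao's entropic Balog--Szemer\'edi--Gowers theorem \cite{Tao10}, and zooming in to their distance is a form of Wolff's two-ends reduction \cite{Wolff}. Summing entropy over scales follows Hochman and Shmerkin \cite{HS}. Using the chain rule to find near independence is familiar from Tao's entropy decrement argument \cite{Tao16}. Lemma \ref{lem:one} is an elementary single-scale relative of Hochman's inverse theorem \cite{Ho}, and its Taylor expansion is reminiscent of the variance summation method of Kittle and Kogler; see \cite{KK}. A related conditional entropy estimate on the line is used to compare nearby projections in \cite[Appendix A]{Weier}.

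\subsection{Notation}\label{s:notation}

Logarithms are in base $2$. The constants implicit in $O(\cdot)$ and $\lesssim$ depend only on $d$. When a hypothesis contains such constants, those in the conclusion may depend on them; in every application they again depend only on $d$.

We may assume that $\eta\le1$. Let $L$ be the least even integer with $L\ge K/(s\eta)$, where $K=K(d)$ is sufficiently large. \emph{No implicit constant depends on $K$ or $L$.} Set
\[
\Delta:=2^{-L},\qquad q:=m+3,\qquad \lambda:=\Delta^q,\qquad \e:=\lambda^5/L^2,\qquad n:=\log(1/\delta).
\]
For a vector or matrix $\xi$ and $j\in\Z$, let $[\xi]_j$ be the corner of the dyadic $\Delta^j$-cube containing $\xi$. The letter $h$ always denotes an integer with $\delta\le\Delta^h\le1$.

All random variables take finitely many values. We write $H$ for Shannon entropy and $I$ for mutual information, and use their basic properties \cite[Chapter 2]{CT} freely. We single out two facts.
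\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} If $|Z-Z'|\lesssim\Delta^j$, then each of $[Z]_j$ and $[Z']_j$ determines the other up to $O(1)$ choices. Exchanging them on either side of a conditional entropy therefore changes it by $O(1)$.
\item\label{E2} By Pinsker's inequality \cite[Lemma 11.6.1]{CT}, the $\ell^1$ distance between the law of $(U,w)$ and the product of its marginals is at most $\sqrt{2I(U;w)}$. Hence, for bounded $F$,
\[
\E\bigl|\E[F(U)\mid w]-\E F(U)\bigr|\lesssim\|F\|_\infty\sqrt{I(U;w)}.
\]
\end{enumerate}

\section{Spread-out random slopes and their basic properties}

\subsection{Random planes and conditioning}

A \emph{random slope} is a random element $\theta$ of $\delta\Z^{m\times k}\cap[-1,1]^{m\times k}$. A \emph{random plane} is a pair $\ell=(\theta,z)$, where $\theta$ is a random slope and $z$ is a random vector in $\R^m$. A random point $X=(x,y)$ is \emph{$h$-incident} to $\ell$ if
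\[
|y-\theta x-z|\lesssim\Delta^h\qquad\text{almost surely}.
\]
Applying a homothety $\xi\mapsto(\xi-p)/r$ to both $X$ and $\ell$ divides the left-hand side by $r$. It changes neither the slope nor any mutual information between points, planes and slopes.

Let $\Sp(\theta)\ge1$ be the least constant such that
\[
\Prob\Bigl(\theta\in\bigcup\mathcal J\Bigr)\le\Sp(\theta)2^{-s\sigma}\qquad\text{for all $\sigma$ and all $\sigma$-fold singular $\mathcal J$}.
\]
Subfamilies of a $\sigma$-fold singular family are $\sigma$-fold singular. So $\Sp(\theta)\le C$ if $\theta$ is uniform on the corners of a $(\delta,s,C)$-spread-out family. As for entropy, we write
\[
\Sp(\theta\mid V):=\sum_v\Prob(V=v)\,\Sp(\theta\mid V=v).
\]

\begin{lemma}\label{lem:cond}
If $V$ determines $W$ up to $R$ choices, then $\Sp(\theta\mid W)\le R\,\Sp(\theta\mid V)$.
\end{lemma}

\begin{proof}
Write $v\sim w$ if $\Prob(V=v,W=w)>0$. For any event $G$ we have $\Prob(G,W=w)\le\sum_{v\sim w}\Prob(G,V=v)$. Consequently
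\[
\Prob(W=w)\,\Sp(\theta\mid W=w)\le\sum_{v\sim w}\Prob(V=v)\,\Sp(\theta\mid V=v).
\]
Now sum over $w$. Each $v$ appears at most $R$ times.
\end{proof}

\subsection{Non-concentration at most scales}

The next lemma is the only place where the geometry in the definition of spread-outness is used.

\begin{lemma}\label{lem:hyp}
Let $\theta$ be a random slope. For $0\le j<h$, let $\Pi_j$ be a model hyperplane which is a function of $[\theta]_j$. Then
\[
\sum_{0\le j<h}\Prob\bigl(\dist(\theta,\Pi_j)\le\Delta^{j+1}\bigr)\lesssim\frac{h+\log\Sp(\theta)}{sL}.
\]
\end{lemma}

\begin{proof}
Let $S:=\{j:\dist(\theta,\Pi_j)\le\Delta^{j+1}\}$. Let $T$ record the set $S$ together with the parities of the entries of the integer matrices $\Delta^{-j}[\theta]_j$, $0\le j<h$. Then $T$ is a function of $\theta$, and $H(T)\le(mk+1)h$.

Fix a value $\tau$ of $T$, and hence of $S$. Let $\mathcal J$ consist of the $\delta$-cubes whose corners are values of $\theta$ with $T=\tau$. Take $\omega\in\bigcup\mathcal J$, $j\in S$ and $r=2^{-i}\Delta^j$ with $1\le i\le L/2$. Distinct $\Delta^j$-cubes with the same parities are $\Delta^j$-separated, so $B(\omega,r)\cap\bigcup\mathcal J$ lies in a single $\Delta^j$-cube. It therefore lies within distance
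\[
\Delta^{j+1}+\sqrt{mk}\,\delta\le d\Delta^{j+1}<s2^{L/2}\Delta^{j+1}\le sr
\]
of the hyperplane $\Pi_j$ attached to that cube. Thus $\mathcal J$ is $(L|S|/2)$-fold singular, and
\[
\Prob(T=\tau)\le\Sp(\theta)2^{-sL|S|/2}.
\]
Taking logarithms and averaging over $\tau$ gives $\tfrac12sL\,\E|S|\le H(T)+\log\Sp(\theta)$.
\end{proof}

\section{Spread-out planes through two separated points}

\subsection{Main result}

This section carries out step (i).

\begin{proposition}\label{prop:two}
Let $X=(x,y)$ and $X'=(x',y')$ be random points, both $h$-incident to a random plane $\ell=(\theta,z)$. Assume that $|x|\lesssim1$ and $|x'-x-v|\lesssim\lambda$ for a non-random unit vector $v\in\R^k$. Write $J:=I(X;[\theta]_h)+I(X';[\theta]_h)$. Then
\[
I(X;\ell)\ge mLh-O\Bigl(L+\frac{h+\log\Sp(\theta)}{s}+\lambda^{-5}J\Bigr).
\]
\end{proposition}

\subsection{A single-scale dichotomy}

\begin{lemma}\label{lem:one}
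Let $U,U',w$ be random vectors in $\R^m$ such that
\[
|w|\lesssim1,\qquad U'=U+\lambda w+O(\lambda^2),\qquad I(U;w)+I(U';w)\le\lambda^4.
\]
Then at least one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H([U]_0\mid[U]_{-1})\ge mL-O(1)$;
\item $\E|e\cdot w-u|\lesssim\Delta^2$ for some $e\in S^{m-1}$ and $u\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in\R^m$ put
\[
f(\xi):=\Prob\bigl([U]_0=[\xi]_0\bigm|[U]_{-1}=[\xi]_{-1}\bigr),
\]
with $f(\xi):=0$ if the conditioning event is null. Then $0\le f\le1$, $f$ is constant on dyadic unit cubes, and its integral over each dyadic cube of side $\Delta^{-1}$ is at most $1$. Fix a smooth $\psi$ with $\mathbf 1_{[-1,1]^m}\le\psi\le\mathbf 1_{[-2,2]^m}$, and let $\varphi:=f*\psi$. Then $\varphi\ge f$ and $\|\varphi\|_{C^2}\lesssim1$. Moreover, $\varphi$ has mean $O(\Delta^m)$ on every translate of $[0,\Delta^{-1}]^m$, and hence so does
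\[
g(b):=\E\varphi(U+b),\qquad b\in\R^m.
\]

Suppose first that $|\nabla g|\le\Delta^{m+1}$ everywhere. Comparing $g(0)$ with the mean of $g$ on $[0,\Delta^{-1}]^m$ gives $g(0)\lesssim\Delta^m$. By Jensen's inequality,
\[
H([U]_0\mid[U]_{-1})=-\E\log f(U)\ge-\log\E f(U)\ge-\log g(0)\ge mL-O(1),
\]
which is (a).

Otherwise, fix $b$ with $|\nabla g(b)|>\Delta^{m+1}$. Taylor's formula gives
\[
\varphi(U'+b)-\varphi(U+b)=\lambda\nabla\varphi(U+b)\cdot w+O(\lambda^2).
\]
Take conditional expectations given $w$. By \ref{E2}, the conditional expectations of $\varphi(U'+b)$, $\varphi(U+b)$ and $\nabla\varphi(U+b)$ differ from the unconditional ones by $O(\lambda^2)$ in $L^1$. Hence, with the constant $c:=\E\varphi(U'+b)-g(b)$,
\[
\E\bigl|\lambda\nabla g(b)\cdot w-c\bigr|\lesssim\lambda^2.
\]
Divide by $\lambda|\nabla g(b)|$. Since $\lambda\Delta^{-m-1}=\Delta^2$, this gives (b).
\end{proof}

\subsection{Proof of Proposition \ref{prop:two}}

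We may assume that $h>q$, since otherwise $mLh=O(L)$. For $1\le j\le h-q$, define
\[
U_j:=y-[\theta]_jx,\qquad U_j':=y'-[\theta]_jx',\qquad w_j:=\Delta^{-j}\bigl([\theta]_{j+q}-[\theta]_j\bigr)v.
\]
Then $|w_j|\lesssim1$. Since both points are $h$-incident to $\ell$, and $\Delta^h\le\lambda\Delta^j$,
\begin{align}
U_j&=z+(\theta-[\theta]_j)x+O(\Delta^h)=z+O(\Delta^j),\label{eq:Uz}\\
U_j'-U_j&=(\theta-[\theta]_j)(x'-x)+O(\Delta^h)=\Delta^j\bigl(w_j+O(\lambda)\bigr).\label{eq:UU}
\end{align}

Condition on a value $[\theta]_j=\omega$. Then $U_j$, $U_j'$ and $w_j$ are functions of $X$, $X'$ and $[\theta]_{j+q}$, respectively. We claim that the conditional law satisfies at least one of the following:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $H([U_j]_{j-q}\mid[U_j]_{j-q-1})\ge mL-O(1)$;
\item\label{A2} $\Prob(\dist(\theta,\Pi_j)\le\Delta^{j+1})\ge\frac12$ for some model hyperplane $\Pi_j=\Pi_j(\omega)$;
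\item\label{A3} $I(X;[\theta]_{j+q})+I(X';[\theta]_{j+q})>\lambda^4$.
\end{enumerate}
Indeed, if \ref{A3} fails, then by \eqref{eq:UU} Lemma \ref{lem:one} applies to $\Delta^{q-j}U_j$, $\Delta^{q-j}U_j'$ and $w_j$. Alternative (a) is \ref{A1}. In alternative (b), the model hyperplane $\Pi_j:=\{\xi:e\cdot(\xi-\omega)v=\Delta^ju\}$ satisfies
\[
\E\dist(\theta,\Pi_j)\le\Delta^j\bigl(\E|e\cdot w_j-u|+O(\lambda)\bigr)\lesssim\Delta^{j+2}.
\]
As $L$ is large, Markov's inequality gives \ref{A2}.

Now remove the conditioning, and let $p_j$ be the probability that $[\theta]_j$ takes a value for which \ref{A2} or \ref{A3} holds. Lemma \ref{lem:hyp} bounds the contribution of \ref{A2}; the hyperplanes not yet defined may be chosen arbitrarily. For \ref{A3} we use Markov's inequality and the telescoping sum
\[
\sum_{j=1}^{h-q}I(X;[\theta]_{j+q}\mid[\theta]_j)=\sum_{j=1}^{h-q}\bigl(I(X;[\theta]_{j+q})-I(X;[\theta]_j)\bigr)\le q\,I(X;[\theta]_h),
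\]
together with its analogue for $X'$. We obtain
\begin{equation}\label{eq:bad}
\sum_{j=1}^{h-q}p_j\lesssim\frac{h+\log\Sp(\theta)}{sL}+\lambda^{-4}J.
\end{equation}

Finally, we reveal the plane gradually through the variables $\ell_j:=([\theta]_j,[z]_{j-q})$, each of which determines the previous one. By \eqref{eq:Uz}, the pair $(X,[\theta]_j)$ determines $[z]_{j-q}$ up to $O(1)$ choices. Using this, then \eqref{eq:Uz} with \ref{E1}, and then \ref{A1}, we find
\begin{align*}
I(X;\ell_j\mid\ell_{j-1})&\ge I\bigl(X;[z]_{j-q}\bigm|[\theta]_j,[z]_{j-q-1}\bigr)\\
&\ge H\bigl([z]_{j-q}\bigm|[\theta]_j,[z]_{j-q-1}\bigr)-O(1)\\
&\ge H\bigl([U_j]_{j-q}\bigm|[\theta]_j,[U_j]_{j-q-1}\bigr)-O(1)\\
&\ge(1-p_j)mL-O(1).
\end{align*}
By the chain rule, the left-hand sides for $1\le j\le h-q$ sum to at most $I(X;\ell)$. The proposition now follows from \eqref{eq:bad} and $L\le\lambda^{-1}$. \qed

\section{Spread-out projections of Frostman sets}

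\subsection{Main result}

Step (ii) is the following projection theorem for entropy. It is useful when the point is nearly independent of the slope.

\begin{proposition}\label{prop:proj}
Let $h$ be sufficiently large in terms of $d$ and $L$. Let $X$ be a random point in $[-1,1]^d$ which is $h$-incident to a random plane $\ell=(\theta,z)$. Assume that
\begin{equation}\label{eq:A}
\Prob([X]_j=p)\le A\Delta^{tj}\qquad\text{for all }0\le j\le h\text{ and all }p.
\end{equation}
Then
\[
I(X;\ell)\ge\min\{t,m\}Lh-\log A-O\Bigl(\frac{h+\log\Sp(\theta\mid X)}{s}+\lambda^{-5}I(X;[\theta]_h)\Bigr).
\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop:proj}}

\subsubsection{The second point}

Let $X'=(x',y')$ be a conditionally independent copy of $X=(x,y)$ given $\ell$. Thus $(X',\ell)$ has the same law as $(X,\ell)$, and $I(X;X'\mid\ell)=0$. Let $a$ be the least integer in $[0,h)$ with $|x'-x|\ge\Delta^a$, and let $a:=h$ if there is none. Define
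\[
W:=\bigl(a,\ [X]_a,\ [x'-x]_{a+q}\bigr).
\]
In all cases $|x'-x|\lesssim\Delta^{a-1}$. Both points are $h$-incident to $\ell$, so also $|X'-X|\lesssim\Delta^{a-1}$. It follows that \emph{each of $X$ and $X'$ alone determines $W$ up to $R$ choices}, where $R=(h+1)\Delta^{-O(1)}$. Since $h$ is large,
\begin{equation}\label{eq:R}
L+\lambda^{-5}\log R\le h.
\end{equation}
Using $H(W\mid X')\le\log R$ and then $H(W\mid X)\le\log R$, we get
\begin{equation}\label{eq:split}
\begin{aligned}
I(X;\ell)=I(X;\ell,X')&\ge I(X;\ell,W)-\log R\\
&\ge H(W)+I(X;\ell\mid W)-2\log R.
\end{aligned}
\end{equation}

\subsubsection{Scales above the separation}

By \eqref{eq:A}, a value of $W$ with first entry $a$ has probability at most $A\Delta^{ta}$. Therefore
\begin{equation}\label{eq:coarse}
H(W)\ge tL\,\E a-\log A.
\end{equation}

\subsubsection{Scales below the separation}

Condition on a value $W=(a,p,v_0)$ with $a<h$. Then $r:=|v_0|\ge\Delta^a-\sqrt k\,\Delta^{a+q}\ge\Delta^a/2$. Apply the homothety $\xi\mapsto(\xi-p)/r$ to $X$, $X'$ and $\ell$. Since $|X-p|\lesssim\Delta^a$ and $|x'-x-v_0|\lesssim\lambda\Delta^a$, the images satisfy the hypotheses of Proposition \ref{prop:two}, with $v=v_0/r$ and with $h-a$ in place of $h$. For $a=h$ the conclusion of that proposition is trivially true.

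In the error terms we may increase $h-a$ to $h$. Averaging over $W$ and using the concavity of the logarithm, we obtain
\begin{equation}\label{eq:fine}
I(X;\ell\mid W)\ge mL(h-\E a)-O\Bigl(L+\frac{h+\log\Sp(\theta\mid W)}{s}+\lambda^{-5}J\Bigr),
\end{equation}
where $J:=I(X;[\theta]_h\mid W)+I(X';[\theta]_h\mid W)$.

The conditioning on $W$ costs little. Lemma \ref{lem:cond} gives $\Sp(\theta\mid W)\le R\,\Sp(\theta\mid X)$. Moreover,
\[
I(X;[\theta]_h\mid W)\le I(X,W;[\theta]_h)\le I(X;[\theta]_h)+\log R,
\]
and likewise for $X'$. Hence $J\le2I(X;[\theta]_h)+2\log R$. Insert \eqref{eq:coarse} and \eqref{eq:fine} into \eqref{eq:split}, and use \eqref{eq:R} to absorb the error terms $L$ and $\log R$. Since $ta+m(h-a)\ge\min\{t,m\}h$, the proposition follows. \qed

\subsection{Proof of Theorem \ref{thm:proj}}

Suppose that more than $\delta^\e|\mathcal J|$ corners $\omega$ violate the conclusion, and choose a witness $P_\omega\subset P$ for each. Let $\theta$ be uniform on these corners and, given $\theta$, let $X$ be uniform on $P_\theta$. Let $z$ be the corner of the $\delta$-cube containing $\pi_\theta(X)$, and put $\ell:=(\theta,z)$.

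Every value of $(X,\theta)$ has probability at most $\delta^{-2\e}/(|P||\mathcal J|)$. Hence $I(X;\theta)\le2\e n$ and $\Sp(\theta\mid X)\le\delta^{-3\e}$, and \eqref{eq:A} holds with $h=\lfloor n/L\rfloor$ and $A\lesssim\delta^{-3\e}$. Recalling that $\e=\lambda^5/L^2$, Proposition \ref{prop:proj} gives, for small $\delta$,
\[
H(z\mid\theta)\ge I(X;\ell)-I(X;\theta)\ge\min\{t,m\}n-O\Bigl(\frac{n}{sL}\Bigr)\ge(\min\{t,m\}-\eta)n.
\]
But $H(z\mid\theta)\le\max_\omega\log|\pi_\omega(P_\omega)|_\delta<(\min\{t,m\}-\eta)n$, a contradiction. \qed

\section{The sticky Furstenberg estimate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be uniform on $P$ and, given $X$, let $\theta$ be uniform on the corners of the cubes in $\mathbf\Theta(X)$. Let $z$ be the corner of the $\delta$-cube containing $\pi_\theta(X)$. The random plane $\ell:=(\theta,z)$ takes exactly $|\mathcal F|_\delta$ values, so
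\begin{equation}\label{eq:count}
\log|\mathcal F|_\delta\ge H(\ell)=I(X;\ell)+H(\ell\mid X)\ge I(X;\ell)+\log M.
\end{equation}

We split the digits of $X$ into $N$ blocks of length $h$. Set
\[
N:=L\lambda^{-5},\qquad h:=\lfloor n/(LN)\rfloor=\lfloor\e n\rfloor,\qquad X_i:=[X]_{ih}\quad(0\le i\le N).
\]
Then $\Delta^{Nh}\ge\delta$. For small $\delta$, the integer $h$ is large enough for Proposition \ref{prop:proj}, and $\log\delta^{-\e}\le2h$. By \eqref{eq:frostman}, and by \eqref{eq:covering} with $R=2\sqrt d$,
\begin{equation}\label{eq:reg}
\Prob([X]_j=p)\lesssim\delta^{-\e}\Delta^{tj}\quad\text{and}\quad H([X]_j)\le tLj+O(h),\qquad 0\le j\le Nh.
\end{equation}

Fix $0\le i<N$ and condition on a value $X_i=p$. Apply the homothety $\xi\mapsto\Delta^{-ih}(\xi-p)$ to $X_{i+1}$ and $\ell$. Since $|X_{i+1}-X|\lesssim\Delta^{(i+1)h}$, the image of $X_{i+1}$ is a random point of $[0,1)^d$ which is $h$-incident to the image of $\ell$. By the first bound in \eqref{eq:reg}, it satisfies \eqref{eq:A} with a constant
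\[
A_p\lesssim\frac{\delta^{-\e}\Delta^{tih}}{\Prob(X_i=p)}.
\]
By the second bound in \eqref{eq:reg},
\[
\E\log A_{X_i}\le H(X_i)-tLih+O(h)\le O(h).
\]
Also, for the conditional law, Lemma \ref{lem:cond} with $R=1$ gives $\Sp(\theta\mid X_{i+1})\le\Sp(\theta\mid X)\le\delta^{-\e}$. Applying Proposition \ref{prop:proj} and averaging over $p$, we obtain
\[
I(X_{i+1};\ell\mid X_i)\ge\min\{t,m\}Lh-O\Bigl(\frac hs+\lambda^{-5}I(X_{i+1};[\theta]_h\mid X_i)\Bigr).
\]

Now sum over $0\le i<N$. By the chain rule, the left-hand sides sum to at most $I(X;\ell)$, while
\[
\lambda^{-5}\sum_{i=0}^{N-1}I(X_{i+1};[\theta]_h\mid X_i)\le\lambda^{-5}H([\theta]_h)\lesssim\lambda^{-5}Lh=Nh.
\]
Since $n-LN\le LNh\le n$, we conclude that
\[
I(X;\ell)\ge\min\{t,m\}(n-LN)-O\Bigl(\frac{n}{sL}\Bigr)\ge(\min\{t,m\}-\eta)n.
\]
The last step holds for small $\delta$, because $L\ge K/(s\eta)$ and $K$ is large. Together with \eqref{eq:count}, this proves the theorem.
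\end{proof}

\end{document}
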